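# A short proof that simple mechanisms approximate optimal revenue for XOS and subadditive buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhao proved that, for many buyers with XOS valuations over independent items, one of two sequential posted-price mechanisms earns a 1/268 fraction of the optimal Bayesian revenue. For subadditive valuations they obtained an $\Omega(1/\log m)$ fraction. We give a short, self-contained proof of their theorem for the same mechanisms, with 23 in place of 268. It uses no Lagrangian duality, virtual values, replica–surrogate reduction or Talagrand-type inequality, and it truncates the valuations only once.

## 1. Introduction

### Model

There are $n$ buyers and $m$ items. Buyer $i$ has type $t_i=(t_{ij})_{j\in[m]}$, and all the $t_{ij}$ are independent. Her valuation $v_i(t_i,S)$ is *subadditive over independent items* [RW15]. This means that it is monotone and subadditive in $S$, vanishes on $\emptyset$, and depends on $t_i$ only through $(t_{ij})_{j\in S}$. The distributions are arbitrary, and all functions and choices are taken to be measurable.

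We usually suppress the type and write $v_i(S)$ and $V_{ij}=v_i(\{j\})$. For $x\in\mathbb R^m$ we write $x(S)=\sum_{j\in S}x_j$. We also write $\bar S=[m]\setminus S$.

For $\alpha\ge1$, numbers $(\theta_j)_{j\in S}$ are *$\alpha$-supporting prices* for $v_i(S)$ if

$$\theta(X)\le v_i(X)\ \text{ for all }X\subseteq S,\qquad\text{and}\qquad v_i(S)\le\alpha\,\theta(S).$$

A valuation is *XOS* if it is a maximum of additive functions.

Let $\mathrm{OPT}$ be the supremum of the expected revenue over all randomized mechanisms that are Bayesian incentive compatible and interim individually rational (BIC for short). We compare it with two classes of mechanisms. Both visit the buyers one at a time.

* A **rationed sequential posted-price mechanism (RSPM)** has a price for each buyer–item pair. Each buyer may buy at most one available item.
* An **anonymous sequential posted-price mechanism with entry fees (ASPE)** has one price $c_j$ per item. Buyer $i$ sees the available set $S$. If she pays a fee $\delta_i(S)$, she may buy any subset of $S$ at the prices $c$. Otherwise she gets nothing and pays nothing.

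Both are deterministic, dominant-strategy incentive compatible and ex-post individually rational. Let $\mathrm{PRev}$ and $\mathrm{ERev}$ be the suprema of the revenues of RSPMs and ASPEs, respectively.

### Previous results

Cai and Zhao [CZ17] proved that if all valuations have $\alpha$-supporting prices for all sets, then for every $b\in(0,1)$,

$$\mathrm{OPT}\le 32\alpha\,\mathrm{ERev}+\Big(12+\tfrac{8}{1-b}+\alpha\big(\tfrac{16}{b(1-b)}+\tfrac{96}{1-b}\big)\Big)\mathrm{PRev}.$$

This gives $\mathrm{OPT}\le 32\,\mathrm{ERev}+236\,\mathrm{PRev}$ for XOS buyers and an $O(\log m)$ approximation for subadditive buyers. It extended earlier work on additive, unit-demand and matroid-rank buyers [CHK07, BILW14, Yao15, CDW16, CM16] and on a single subadditive buyer [RW15].

Dütting, Kesselheim and Lucier [DKL20] improved $O(\log m)$ to $O(\log\log m)$. Cai, Oikonomou and Zhao [COZ22] made the XOS result algorithmic. Cai, Chen and Wu [CCW23] obtained a constant factor for subadditive buyers using different, non-truthful auctions. All three papers build on the duality benchmark and core decomposition of [CZ17]. I know of no proof of the theorem that avoids this machinery, and of no constant below 268 for these mechanisms with XOS buyers.

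### What is new

**Theorem 1.** *If $v_i(t_i,S)$ has $\alpha$-supporting prices for all $i$, $t_i$ and $S$, then*

$$\mathrm{OPT}\le 10\alpha\,\mathrm{ERev}+(7\alpha+6)\,\mathrm{PRev}.$$

*For XOS buyers one can take $\alpha=1$, so $\mathrm{OPT}\le 23\max\{\mathrm{ERev},\mathrm{PRev}\}$. For subadditive buyers one can take $\alpha=1+\ln m$.*

Both coefficients are smaller than those of [CZ17] for every $\alpha$ and $b$. The prices and fee functions we construct work for every fixed order of the buyers, however the buyers break ties.

The main contribution is the proof. Its central idea is to truncate values at thresholds of the form *item term plus buyer term*, chosen without reference to the optimal mechanism. We include the item term in the item's price. The buyer's surplus from any one item that survives truncation is then at most the buyer term, which is the condition needed to charge an entry fee. Cai and Zhao need a second truncation to reach this point.

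| Task | In [CZ17] | Here |
|---|---|---|
| Truncation | Three families of mechanism-dependent thresholds, two truncations and a comparison between them | One fixed point and one truncation |
| RSPM revenue | The "copies" setting, a cited prophet inequality, and further RSPMs for the tail and thresholds | One RSPM (Lemma 1) |
| Upper bound on OPT | Dual flows, ironing, relaxed valuations and a replica–surrogate reduction | A pointwise bound on payments (Lemma 2) |
| Entry fees | The Talagrand–Schechtman inequality | A stopping time (Lemma 3) |

The proof of Theorem 1 occupies Sections 2–5. The only non-elementary fact it uses is Brouwer's fixed-point theorem. Section 6 shows that the same lemmas also give a short proof of the $O(\log\log m)$ bound and a better single-buyer bound.

**Sources of ideas.** The fixed point is a revenue version of the vertex-additive prices of Gravin and Wang [GW19]; see also [CCF+22]. Splitting items into core and tail goes back to [LY13, BILW14], and our estimate for non-favorite tail items follows [CDW16]. The doubling step in Lemma 2 is a relative of the price-discounting argument credited to Nisan in [CHK07] and used in [RW15]. Lemma 3 uses a first-passage argument in the style of Hoffmann-Jørgensen [HJ74]. Section 5 uses the prices of Feldman, Gravin and Lucier [FGL15]. The plan of combining those prices with entry fees is due to [CZ17].

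## 2. The thresholds

Assume $\mathrm{PRev}<\infty$, since otherwise there is nothing to prove. For $x\ge0$, let

$$R_{ij}(x)=\sup_{p\ge0}\ (p-x)\Pr[V_{ij}>p].$$

This is the best profit from offering item $j$ alone to buyer $i$ when it costs the seller $x$. We have $0\le R_{ij}(x)\le R_{ij}(0)\le\mathrm{PRev}$. Also $R_{ij}$ is continuous, being a supremum of 1-Lipschitz functions.

For a nonnegative $n\times m$ matrix $r$, write $a_j=\sum_i r_{ij}$ and $b_i=\sum_j r_{ij}$. The map $r\mapsto\big(R_{ij}(a_j+b_i)\big)_{ij}$ sends the box $[0,\mathrm{PRev}]^{n\times m}$ continuously into itself. By Brouwer's theorem it has a fixed point. Fix one, and put

$$\rho=\sum_j a_j=\sum_i b_i,\qquad Z_{ij}=(V_{ij}-a_j-b_i)^+ .$$

The fixed-point equation says that

$$r_{ij}=\sup_{y\ge0}\ y\Pr[Z_{ij}>y].\tag{1}$$

Taking limits from the left also gives $y\Pr[Z_{ij}\ge y]\le r_{ij}$ for all $y\geq 0$.

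**Lemma 1.** $\rho\le\mathrm{PRev}$.

*Proof.* Fix $\varepsilon\in(0,1)$. By (1), choose $y_{ij}\ge0$ with $y_{ij}\Pr[Z_{ij}>y_{ij}]\ge(1-\varepsilon)r_{ij}$. Run the RSPM with prices $a_j+b_i+y_{ij}$. Call $a_j$ the base price and $b_i+y_{ij}$ the markup. Item $j$ gives buyer $i$ positive utility exactly when $Z_{ij}>y_{ij}$.

Condition on the set $S_i$ available to buyer $i$, which is independent of $t_i$. Let $q$ be the probability that no item of $S_i$ gives her positive utility. She buys something with probability at least $1-q$. She buys $j\in S_i$ whenever it is the only available item with positive utility. By independence, this has probability at least $q\Pr[Z_{ij}>y_{ij}]$. Her expected markup is therefore at least

$$(1-q)\,b_i+q\sum_{j\in S_i}y_{ij}\Pr[Z_{ij}>y_{ij}]\ \ge\ (1-\varepsilon)\sum_{j\in S_i}r_{ij}.$$

Let $L$ be the set of items left at the end. Every $S_i$ contains $L$, so the markups total at least $(1-\varepsilon)\,\mathbb E\,a(L)$ in expectation. The base prices contribute $\mathbb E\,a(\bar L)$. Hence the revenue is at least $(1-\varepsilon)\rho$. ∎

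## 3. Revenue is bounded by truncated welfare

Define buyer $i$'s set of *high* items by

$$H_i=\{j:Z_{ij}>b_i\}=\{j: V_{ij}>a_j+2b_i\}.$$

**Lemma 2.** *Let $M$ be a BIC mechanism, let $A_i$ be the random bundle it gives buyer $i$, and let $B_i=A_i\setminus H_i$. Then*

$$\mathrm{Rev}(M)\le 2\,\mathbb E\sum_i\big[v_i(B_i)+a(A_i\cap H_i)\big]+6\rho .$$

*Proof.* Fix a buyer and drop the index $i$, so that $b=\sum_j r_j$. We show that her expected payment is at most $2\,\mathbb E[v(B)+a(A\cap H)]+6b$. Summing over buyers then gives the lemma.

*Step 1: separate the favorite item.* Let $j^*$ be the smallest index maximizing $Z_j$. Each $j\in H$ has $V_j=a_j+b+Z_j$. Subadditivity therefore gives

$$v(A)\le Z_{j^*}\mathbf 1[j^*\in A]+e,\qquad\text{where}\quad e=v(B)+a(A\cap H)+b|H|+\sum_{j\in H\setminus\{j^*\}}Z_j.\tag{2}$$

By (1), we have $b\,\mathbb E|H|=\sum_j b\Pr[Z_j>b]\le b$. Given $Z_j=z>b$, the probability that $j\neq j^*$ is at most $\sum_{k\ne j}\Pr[Z_k\ge z]\le b/z$. So the last sum in (2) has expectation at most $\sum_j b\Pr[Z_j>b]\le b$. Thus

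$$\mathbb E\,e\le\mathbb E[v(B)+a(A\cap H)]+2b.\tag{3}$$

*Step 2: use incentive compatibility.* Let $p(s)$ be the buyer's expected payment when she reports $s$, and let $\pi_j(s)$ be her probability of then receiving item $j$. For $z\ge0$ define

$$U_j(z)=\max\Big\{0,\ \sup_s\big(z\,\pi_j(s)-p(s)\big)\Big\}.$$

This is the utility the mechanism would offer a buyer who wanted only item $j$ and valued it at $z$.

A buyer of type $t$ values every bundle containing $j$ at $Z_j$ or more. By incentive compatibility and individual rationality, her truthful utility $\mathbb E[v(A)\mid t]-p(t)$ is at least $U_j(Z_j)$. In particular $U_j$ is finite. Taking $j=j^*$ and using (2),

$$p(t)\le Z_j\,\pi_j(t)+\mathbb E[e\mid t]-U_j(Z_j).$$

Double this inequality and subtract $p(t)$ from both sides. Since $2Z_j\pi_j(t)-p(t)\le U_j(2Z_j)$ by definition, we get

$$p(t)\le 2\,\mathbb E[e\mid t]+U_j(2Z_j)-2U_j(Z_j)\qquad\text{for } j=j^*.\tag{4}$$

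*Step 3: average.* Each $U_j$ is nonnegative and convex, with slopes in $[0,1]$. Hence

$$U_j(z)=U_j(0)+\int(z-y)^+\,d\nu_j(y)$$

for a measure $\nu_j$ on $[0,\infty)$ of mass at most 1. (Take $\nu_j([0,y])$ to be the right derivative of $U_j$ at $y$.) Because $(2z-y)^+-2(z-y)^+\le y\,\mathbf 1[z>y/2]$ and $U_j(0)\ge0$,

$$U_j(2z)-2U_j(z)\le h_j(z):=\int y\,\mathbf 1[z>y/2]\,d\nu_j(y).$$

The function $h_j$ is nonnegative, and (1) gives

$$\mathbb E\,h_j(Z_j)=\int y\Pr[Z_j>y/2]\,d\nu_j(y)\le 2r_j.$$

So (4) yields $\mathbb E\,p(t)\le2\,\mathbb E\,e+\sum_j\mathbb E\,h_j(Z_j)\le 2\,\mathbb E\,e+2b$. Now apply (3). ∎

## 4. Entry fees

**Lemma 3.** *Let $f$ be subadditive over independent items, with $f(\{j\})\le\tau$ for all items and types. Fix a set $S$ and let $\mu=\mathbb E f(S)$. Then*

$$\frac\mu2\,\Pr\Big[f(S)>\frac\mu2\Big]\ \ge\ \frac{\mu-\tau}4 .$$

*Proof.* We have $\mu\le|S|\tau<\infty$, and we may assume $\mu>0$. Label the items of $S$ as $1,\dots,s$. Let $K$ be the first $k$ with $f(\{1,\dots,k\})>\mu/2$, and let $K=\infty$ if there is none. Put $q=\Pr[K<\infty]=\Pr[f(S)>\mu/2]$.

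If $K=\infty$, then $f(S)\le\mu/2$. If $K=k$, subadditivity gives

$$f(S)\le\mu/2+\tau+f(\{k+1,\dots,s\}).$$

The event $K=k$ depends only on the first $k$ coordinates of the type. The last term is therefore independent of this event, and by monotonicity its mean is at most $\mu$. Taking expectations gives $\mu\le\mu/2+q(\tau+\mu)$. Hence

$$\frac{\mu}{2}\,q\ge\frac{\mu^2}{4(\mu+\tau)}\ge\frac{\mu-\tau}4 .\qquad∎$$

Given item prices $c$, define buyer $i$'s surplus from the items of $S$ that are not high, and its mean:

$$f_i(S)=\max_{X\subseteq S\setminus H_i}\big(v_i(X)-c(X)\big),\qquad F_i(S)=\mathbb E_{t_i}\,f_i(S).$$

**Lemma 4.** *If $c_j\ge a_j$ for all $j$, then the ASPE with prices $c$ and fees $\delta_i(S)=F_i(S)/2$ has revenue at least*

$$\min_{L\subseteq[m]}\Big(c(\bar L)+\frac14\sum_iF_i(L)\Big)-\frac\rho2 .$$

*Proof.* The function $f_i$ is monotone and vanishes on $\emptyset$. Its value on $S$ depends only on $(t_{ij})_{j\in S}$, since membership of $j$ in $H_i$ depends only on $t_{ij}$. It is subadditive: split a maximizer $X$ for $S\cup S'$ into $X\cap S$ and $X\setminus S$, and use the subadditivity of $v_i$. Finally, $f_i(\{j\})\le2b_i$, because $j\notin H_i$ implies $V_{ij}-c_j\le 2b_i$. So Lemma 3 applies to $f_i$ with $\tau=2b_i$.

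Condition on the set $S_i$ available to buyer $i$, which is independent of $t_i$. Her true surplus from $S_i$ is at least $f_i(S_i)$, so she pays the fee whenever $f_i(S_i)>F_i(S_i)/2$. By Lemma 3, her expected fee payment is at least $F_i(S_i)/4-b_i/2$.

Let $L$ be the set of items left at the end. Then $F_i(S_i)\ge F_i(L)$ by monotonicity, and item sales bring in $c(\bar L)$. The revenue is thus at least $\mathbb E\big[c(\bar L)+\frac14\sum_iF_i(L)\big]-\rho/2$. ∎

## 5. Proof of Theorem 1

Fix a BIC mechanism $M$, with $A_i$ and $B_i$ as in Lemma 2. In each outcome of $M$, let $(\theta_{ij})_{j\in B_i}$ be $\alpha$-supporting prices for $v_i(B_i)$. Define

$$w_j=\mathbb E\sum_{i:\,j\in B_i}(\theta_{ij}-a_j)^+,\qquad c_j=a_j+\frac{w_j}5 .$$

These are finite, since $\theta_{ij}\le V_{ij}\le a_j+2b_i$ for $j\in B_i$.

Fix a set $L$. Taking $X=\{j\in L\cap B_i:\theta_{ij}>a_j\}$ in the definition of $f_i(L)$ gives

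$$f_i(L)\ge\sum_{j\in X}(\theta_{ij}-c_j)\ge\sum_{j\in L\cap B_i}\Big((\theta_{ij}-a_j)^+-\frac{w_j}5\Big).$$

Sum over $i$ and take expectations. The sets $B_i$ are disjoint, so $\sum_iF_i(L)\ge\frac45w(L)$. Also $c(\bar L)\ge\frac15w(\bar L)$. Lemma 4 therefore gives

$$\mathrm{ERev}\ge\tfrac15\,w([m])-\tfrac12\,\rho.\tag{5}$$

On the other hand, $v_i(B_i)\le\alpha\sum_{j\in B_i}\theta_{ij}$ and $\alpha\ge1$, so

$$v_i(B_i)+a(A_i\cap H_i)\le\alpha\Big(\sum_{j\in B_i}(\theta_{ij}-a_j)^++a(A_i)\Big).$$

The sets $A_i$ are disjoint, so $\sum_ia(A_i)\le\rho$. By Lemma 2 and (5),

$$\mathrm{Rev}(M)\le2\alpha\big(w([m])+\rho\big)+6\rho\le10\alpha\,\mathrm{ERev}+(7\alpha+6)\rho .$$

Lemma 1 now gives the inequality of the theorem.

The two values of $\alpha$ are standard (see [BR11]), and we include the arguments for completeness. For an XOS valuation, an additive function attaining the maximum on $S$ provides 1-supporting prices.

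For a subadditive valuation $v$, repeatedly remove from what remains of $S$ a nonempty set $G$ minimizing $v(G)/|G|$, and charge each item of $G$ that ratio. By subadditivity the charges total at least $v(S)$. Now list the items of any $X\subseteq S$ in order of removal. When the $k$-th item from the end was removed, at least $k$ items of $X$ remained, and they formed a candidate for $G$. So its charge is at most $v(X)/k$, and the charges in $X$ total at most $(1+\ln m)\,v(X)$. Dividing all charges by $1+\ln m$ gives $(1+\ln m)$-supporting prices. ∎

## 6. Two further consequences

Lemmas 1–4 hold for all valuations that are subadditive over independent items. This section uses them twice more and is not needed for Theorem 1.

### One buyer

Let $\mathrm{BRev}$ be the best revenue from a posted price for the grand bundle. For one subadditive buyer, [CZ17] proves $\mathrm{OPT}\le16\,\mathrm{BRev}+24\,\mathrm{PRev}$.

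**Corollary 2.** *For one subadditive buyer, $\mathrm{OPT}\le8\,\mathrm{BRev}+12\,\mathrm{PRev}$.*

*Proof.* Take $c=a$ and drop the buyer index. We have $v(B)+a(A\cap H)\le f([m])+a(A)\le f([m])+\rho$. So Lemma 2 gives $\mathrm{OPT}\le2F([m])+8\rho$. Since $v([m])\ge f([m])$ and $b=\rho$, Lemma 3 gives $F([m])\le4\,\mathrm{BRev}+2\rho$. Apply Lemma 1. ∎

### The $O(\log\log m)$ bound

To fit the framework of [CZ17], the authors of [DKL20] had to extend their prophet inequality to arbitrary constraints on marginal allocation probabilities. Our thresholds do not depend on $M$, so their basic welfare argument suffices. The choice of prices and the telescoping step below are theirs.

**Corollary 3.** *For subadditive buyers and $\ell=\lceil\log_2\log_2(4m)\rceil$,*

$$\mathrm{OPT}\le32\ell\,\mathrm{ERev}+(20\ell+8)\,\mathrm{PRev}.$$

*Proof.* Let $\hat v_i(S)=v_i(S\setminus H_i)$. These valuations are bounded, monotone and subadditive. Let $W$ be their expected optimal welfare. Lemma 2 gives $\mathrm{OPT}\le2W+8\rho$.

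For a type profile $t$ and $q\in(0,1]$, consider the linear program

$$G_t(q)=\max\Big\{\sum_{i,S}x_{iS}\,\hat v_i(S)\ :\ x\ge0,\quad\sum_Sx_{iS}\le1\ \ \forall i,\quad\sum_i\sum_{S\ni j}x_{iS}\le q\ \ \forall j\Big\},$$

and put $g(q)=\mathbb E\,G_t(q)$. Halving an optimal allocation shows $g(1/2)\ge W/2$. Bounding each $\hat v_i(S)$ by the sum of its singleton values shows $g(q)\le qmW$, so $g(2^{-2^\ell})\le W/4$. By telescoping, some $q=2^{-2^k}$ with $0\le k<\ell$ satisfies

$$g(q)-g(q^2)\ge \frac W{4\ell}.$$

For each $t$, let $x$ be an optimal solution for $G_t(q)$, and let $(u,y)\ge0$ be an optimal dual solution for $G_t(q^2)$. By linear programming duality,

$$\hat v_i(S)\le u_i+y(S)\ \text{ for all } i,S,\qquad\text{and}\qquad\sum_iu_i+q^2y([m])=G_t(q^2).$$

Set $c=a+q\,\mathbb E y$. For all sets $S$ and $L$,

$$f_i(L)\ge\hat v_i(S\cap L)-c(S)\ge\hat v_i(S)-u_i-y(S\setminus L)-c(S).$$

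Multiply by $x_{iS}$ and sum over $i$ and $S$. The constraints on $x$ and the nonnegativity of $f_i$, $u$, $y$ and $c$ give

$$\sum_if_i(L)\ge G_t(q)-\sum_iu_i-q\,y(\bar L)-q\,c([m]).$$

Take expectations and substitute $q\,c([m])=q\rho+q^2\,\mathbb E\,y([m])$:

$$\sum_iF_i(L)\ge g(q)-g(q^2)-q\,\mathbb E\,y(\bar L)-q\rho\ \ge\ \frac W{4\ell}-c(\bar L)-\frac\rho2 .$$

Lemma 4 now gives $\mathrm{ERev}\ge W/(16\ell)-5\rho/8$, that is, $W\le16\ell\,\mathrm{ERev}+10\ell\rho$. Combine this with $\mathrm{OPT}\le2W+8\rho$ and Lemma 1. ∎

## References

[BILW14] M. Babaioff, N. Immorlica, B. Lucier, S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. FOCS 2014. arXiv:1405.6146.

[BR11] K. Bhawalkar, T. Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. SODA 2011.

[CCF+22] J. Correa, A. Cristi, A. Fielbaum, T. Pollner, S. M. Weinberg. Optimal item pricing in online combinatorial auctions. IPCO 2022.

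[CCW23] Y. Cai, Z. Chen, J. Wu. Simultaneous auctions are approximately revenue-optimal for subadditive bidders. FOCS 2023. arXiv:2310.07977.

[CDW16] Y. Cai, N. Devanur, S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. STOC 2016.

[CHK07] S. Chawla, J. Hartline, R. Kleinberg. Algorithmic pricing via virtual valuations. EC 2007.

[CM16] S. Chawla, J. B. Miller. Mechanism design for subadditive agents via an ex-ante relaxation. EC 2016. arXiv:1603.03806.

[COZ22] Y. Cai, A. Oikonomou, M. Zhao. Computing simple mechanisms: Lift-and-round over marginal reduced forms. STOC 2022. arXiv:2111.03962.

[CZ17] Y. Cai, M. Zhao. Simple mechanisms for subadditive buyers via duality. STOC 2017. arXiv:1611.06910.

[DKL20] P. Dütting, T. Kesselheim, B. Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. FOCS 2020. arXiv:2004.09784.

[FGL15] M. Feldman, N. Gravin, B. Lucier. Combinatorial auctions via posted prices. SODA 2015.

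[GW19] N. Gravin, H. Wang. Prophet inequality for bipartite matching: Merits of being simple and non adaptive. EC 2019. arXiv:1902.06243.

[HJ74] J. Hoffmann-Jørgensen. Sums of independent Banach space valued random variables. Studia Mathematica 52, 1974.

[LY13] X. Li, A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. PNAS 110, 2013.

[RW15] A. Rubinstein, S. M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. EC 2015. arXiv:1501.07637.

[Yao15] A. C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. SODA 2015.
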